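# A short proof of the mutation formula for Conway–Coxeter friezes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baur, Faber, Gratz, Serhiyenko and Todorov determined how every entry of a Conway–Coxeter frieze changes when a diagonal of its triangulation is flipped. Their proof uses cluster categories and string modules. We derive the full theorem from the diamond rule by a short elementary argument. The change obeys a linear recursion outside the flipped quadrilateral, so it is determined by its values on the four corners. All four cases of the theorem come from one identity.

## 1. Introduction

**Known results.** Conway and Coxeter [CC] showed that friezes of positive integers correspond to triangulations of a convex polygon. Baur, Faber, Gratz, Serhiyenko and Todorov [B1, Theorem 6.12] described the effect of a flip. They divide the frieze into four regions and, in each region, express the change of an entry through at most four old entries.

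Their proof reads entries as numbers of submodules. It locates the modules in the Auslander–Reiten quiver, follows them through Derksen–Weyman–Zelevinsky mutation, establishes four counting lemmas for short exact sequences, and then computes region by region.

The survey [B2] refers to [B1] for proofs. Garcia Elsener and Serhiyenko [GS] apply the theorem to type $D$, and remark that the formula is purely combinatorial while its proof relies strongly on representation theory. I know of no other proof in the literature.

**What is new.** We prove the whole of [B1, Theorem 6.12] without categories, modules or quivers (Sections 2 and 3). Its four formulas are instances of the single identity (4) below, and the boundaries of the regions need no separate treatment. We also obtain a version with no regions at all (Corollary 3).

Section 4 matches our notation with that of [B1]. Section 5, which is not needed for the mutation formula, gives short direct proofs of two further known facts: frieze entries count submodules, and that count is given by [B1, Theorem 4.6], the other main result of that paper.

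**Credit.** The tools are classical. Lemma 1 is the counting rule of Conway and Coxeter (see [MG, §4.2]). It is a special case of the Ptolemy relations of Coxeter [Co], and we include the standard determinant proof. Expanding an entry across a diagonal, as in (3), is also the mechanism behind the gluing of friezes in [HJ] and [ÇJ]. We use no result from those two papers.

## 2. Friezes and the counting rule

Take a convex polygon with vertices $1,\dots,N$ in cyclic order, read modulo $N$. A *chord* is a diagonal or a boundary edge.

A *frieze* is a symmetric integer-valued function $m$ on pairs of vertices, with $m(i,i)=0$, $m(i,i+1)=1$ and $m(i,j)>0$ for $i\ne j$, that satisfies the diamond rule

$$m(i,j)\,m(i+1,j+1)-m(i+1,j)\,m(i,j+1)=1\qquad(i\neq j).\tag{1}$$

This is the usual array, taken modulo its glide symmetry. The *frieze of a triangulation* $T$, under the Conway–Coxeter correspondence, is the frieze with value $1$ on the diagonals of $T$.

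**Lemma 1 (counting rule).** *Let $m$ be the frieze of $T$, and let $pqr$ be a triangle of $T$. If $j$ lies on the closed boundary arc between $p$ and $r$ that avoids $q$, then*

$$m(q,j)=m(p,j)+m(r,j).$$

*Proof.* Define $\xi_1=(1,0)$, $\xi_2=(0,1)$ and $\xi_{i+1}=m(i-1,i+1)\,\xi_i-\xi_{i-1}$. Put $\Delta(i,j)=\det(\xi_i,\xi_j)$ for $1\le i\le j\le N$. The recursion gives $\Delta(i,j)=m(i,j)$ when $j-i\le 2$. Determinants of plane vectors satisfy

$$\Delta(i,k)\Delta(j,l)=\Delta(i,j)\Delta(k,l)+\Delta(i,l)\Delta(j,k)\qquad(i\le j\le k\le l).\tag{2}$$

Taking the indices $i,i+1,j,j+1$ shows that $\Delta$ satisfies (1). For $j\ge i+2$ we have $m(i+1,j)\neq0$, so (1) determines $m(i,j+1)$ from entries with smaller index difference. By induction, $\Delta=m$.

Hence $m$ satisfies (2) for any four vertices in cyclic order. In particular,

$$m(p,r)\,m(q,j)=m(q,r)\,m(p,j)+m(p,q)\,m(r,j),$$

and the three sides of the triangle have value $1$. ∎

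The triangles of $T$ form a tree under adjacency. By a *walk* we mean a path in this tree without backtracking. Each step of a walk crosses an edge $pr$ and reaches a new vertex $q$. Lemma 1 applies to that step for every $j$ that is not strictly beyond $pr$.

## 3. The mutation formula

Let $T'$ be obtained from $T$ by flipping the diagonal $a=xz$ to $a'=wy$, where the *corners* $w,x,y,z$ are in cyclic order. Let $m,m'$ be the friezes of $T,T'$, and put

$$\delta=m-m'.$$

The corners divide the boundary of the polygon into four closed arcs $B,C,D,E$, one beyond each side of the quadrilateral.

```
          B
      w ----- x
      |     / |
    E |   a   | C
      | /     |
      z ----- y
          D
```

Each arc has one end on $a$ and one end on $a'$. For a vertex $i$ of an arc $X$, let $P(i)$ be the old entry joining $i$ to the endpoint of $a$ outside $X$. Let $S(i)$ be the old entry joining $i$ to the endpoint of $a'$ outside $X$.

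| $X$ | $B=[w,x]$ | $C=[x,y]$ | $D=[y,z]$ | $E=[z,w]$ |
|---|---|---|---|---|
| $P(i)$ | $m(i,z)$ | $m(i,z)$ | $m(i,x)$ | $m(i,x)$ |
| $S(i)$ | $m(i,y)$ | $m(i,w)$ | $m(i,w)$ | $m(i,y)$ |

A corner belongs to two arcs, and either may be chosen in what follows.

**Theorem 2.** *Let $i$ lie in the arc $X$ and $j$ in the arc $Y$. Then*

$$\delta(i,j)=\begin{cases}
\bigl(S(i)-P(i)\bigr)\bigl(S(j)-P(j)\bigr) & \text{if }\{X,Y\}=\{B,C\}\text{ or }\{D,E\},\\[2pt]
-\bigl(S(i)-2P(i)\bigr)\bigl(S(j)-2P(j)\bigr) & \text{if }\{X,Y\}=\{B,E\}\text{ or }\{C,D\},\\[2pt]
S(i)P(j)+P(i)S(j)-3P(i)P(j) & \text{if }\{X,Y\}=\{B,D\}\text{ or }\{C,E\},\\[2pt]
0 & \text{if }X=Y.
\end{cases}$$

*Proof.* Outside the quadrilateral, $T$ and $T'$ have the same triangles. On these triangles Lemma 1 therefore holds for $m$, for $m'$ and for $\delta$.

Suppose $X=Y$. If $X$ has only two vertices, there is nothing to prove. Otherwise $X$ spans a polygon that is triangulated in the same way by $T$ and $T'$. Choose a triangle of it containing $j$. On its vertices both $m(\cdot,j)$ and $m'(\cdot,j)$ take the values $0,1,1$, so $\delta(\cdot,j)$ vanishes there. Walking from this triangle to $i$ and applying Lemma 1 at each step gives $\delta(i,j)=0$.

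Now suppose $X\ne Y$. Let $u\in a$ and $u'\in a'$ be the ends of $X$, and let $v\in a$ and $v'\in a'$ be the ends of $Y$. Walk from the side $uu'$ out to $i$, applying Lemma 1 at each step. (The walk is empty if $i$ is $u$ or $u'$.) This gives integers $\alpha_i,\beta_i$, depending only on the walk and on $i$, such that

$$f(i,k)=\alpha_i\,f(u',k)+\beta_i\,f(u,k)\tag{3}$$

for each $f\in\{m,m',\delta\}$ and each vertex $k$ not interior to $X$. The same holds for $j$, with the ends $v',v$ of $Y$. Since $j$ is not interior to $X$, and $u,u'$ are not interior to $Y$, we may expand in both variables:

$$\delta(i,j)=\alpha_i\alpha_j\,\delta(u',v')+\alpha_i\beta_j\,\delta(u',v)+\beta_i\alpha_j\,\delta(u,v')+\beta_i\beta_j\,\delta(u,v).$$

The chords $u'v$ and $uv'$ are sides of the quadrilateral, so $\delta$ vanishes on them. Also $m(a)=m'(a')=1$, and Lemma 1 gives $m(a')=m'(a)=2$. Thus $\delta(a')=1$ and $\delta(a)=-1$, and

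$$\boxed{\;\delta(i,j)=\mathbf 1_{u'\ne v'}\;\alpha_i\alpha_j-\mathbf 1_{u\ne v}\;\beta_i\beta_j\;}\tag{4}$$

To find the coefficients, take $f=m$ in (3) and let $k$ be each of the two corners outside $X$. This gives $P(i)=\alpha_i+\beta_i$ and $S(i)=2\alpha_i+\beta_i$, so

$$\alpha_i=S(i)-P(i),\qquad \beta_i=2P(i)-S(i),$$

and likewise for $j$.

In the first case of the theorem $u=v$ and $u'\ne v'$, so (4) equals $\alpha_i\alpha_j$. In the second case $u'=v'$ and $u\neq v$, so it equals $-\beta_i\beta_j$. In the third case the arcs are disjoint, so it equals

$$\alpha_i\alpha_j-\beta_i\beta_j=S(i)P(j)+P(i)S(j)-3P(i)P(j).\qquad∎$$

The case distinction can be removed altogether. For any vertex $i$ and any corner $t$, put

$$\lambda_i(t)=\begin{cases}\tfrac12\bigl(m(i,x)+m(i,z)-m(i,t)\bigr)&\text{if }t\in\{w,y\},\\[2pt] \tfrac12\bigl(m(i,w)+m(i,y)\bigr)-m(i,t)&\text{if }t\in\{x,z\}.\end{cases}$$

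**Corollary 3.** *For all vertices $i,j$,*

$$\delta(i,j)=\lambda_i(w)\lambda_j(y)+\lambda_i(y)\lambda_j(w)-\lambda_i(x)\lambda_j(z)-\lambda_i(z)\lambda_j(x).$$

*Proof.* By (3), $m(i,u)=\alpha_i$ and $m(i,u')=\beta_i$. Together with the values of $P(i)$ and $S(i)$, this gives

$$m(i,x)+m(i,z)=2\alpha_i+\beta_i,\qquad m(i,w)+m(i,y)=2\alpha_i+2\beta_i.$$

Hence $\lambda_i(u')=\alpha_i$, $\lambda_i(u)=\beta_i$, and $\lambda_i$ vanishes at the other two corners. The claim is therefore (4), which also holds for $X=Y$ because both sides are then zero. ∎

## 4. Theorem 2 is the theorem of [B1]

This section only translates notation. Letting each projection symbol of [B1] stand for the frieze entry at that projection, [B1, Theorem 6.12] reads

$$\delta_a=\begin{cases}
(\pi_1^+-\pi_2^+)(\pi_1^--\pi_2^-)&\text{on }(\mathcal B\cap\mathcal C)\cup(\mathcal D\cap\mathcal E),\\[2pt]
-(\pi_2^+-2\pi_1^+)(\pi_2^--2\pi_1^-)&\text{on }(\mathcal B\cap\mathcal E)\cup(\mathcal C\cap\mathcal D),\\[2pt]
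\pi_s^\downarrow\pi_p^\downarrow+\pi_s^\uparrow\pi_p^\uparrow-3\pi_p^\downarrow\pi_p^\uparrow&\text{on }\overline{\mathcal C\cap\mathcal E}\cup\overline{\mathcal B\cap\mathcal D},\\[2pt]
0&\text{on }\mathcal F.
\end{cases}\tag{5}$$

**Positions.** As in [B1, §3], indecomposable objects are chords. A sectional path fixes one endpoint of a chord and moves the other around the polygon. We choose the cyclic order so that it moves forwards. The sides called $b,c,d,e$ in [B1] are then $wx,xy,yz,zw$, and the objects called $P_a[1]$ and $S_a$ are the chords $a$ and $a'$.

An object $M$ and its mutation $M'$ occupy the same position $ij$ in the two friezes, so $\delta_a(M)=\delta(i,j)$. See also the restatement in [GS, §2.3].

**Regions.** A module is supported at a diagonal exactly when its chord crosses that diagonal. So $\mathcal B\cap\mathcal C$ consists of the chords joining the interior of $B$ to the interior of $C$, and similarly for the other five pairs. The two closures are the rectangles $C\times E$ and $B\times D$, ends of the arcs included. The region $\mathcal F$ consists of the chords with both endpoints in one arc.

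**Rays.** Each of the eight rays of [B1, §5.2] is obtained by letting a vertex $i$ run along one arc and joining it to one of the two corners outside that arc. The entries on these rays are our $P(i)$ and $S(i)$.

**Projections for adjacent arcs.** Let $i\in X$ and $j\in Y$, where $Y$ follows $X$. The projections $\pi_1^+,\pi_2^+$ fix $i$ and move $j$ forwards to the first and second corner it meets. The projections $\pi_1^-,\pi_2^-$ fix $j$ and move $i$ backwards in the same way. Corners lie alternately on $a$ and on $a'$, so

$$(\pi_1^+,\pi_2^+,\pi_1^-,\pi_2^-)=\begin{cases}(S(i),P(i),S(j),P(j))&\text{if }X,Y\text{ meet on }a,\\ (P(i),S(i),P(j),S(j))&\text{if }X,Y\text{ meet on }a'.\end{cases}$$

**Projections for opposite arcs.** A projection onto an edge of the rectangle replaces one endpoint of the chord by an end of its arc. The projections $\pi_p^\uparrow,\pi_s^\uparrow,\pi_p^\downarrow,\pi_s^\downarrow$ are the chords

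- $xj,\ iw,\ iz,\ yj$ for $(i,j)\in C\times E$;
- $xj,\ iy,\ iz,\ wj$ for $(i,j)\in B\times D$.

In both cases their entries are $P(j),S(i),P(i),S(j)$.

With these substitutions, the four lines of (5) are the four lines of Theorem 2. Nothing in our proof excludes sides of the quadrilateral that are boundary edges, chords on the rays, or the chords $a$ and $a'$ themselves.

## 5. Submodules

In [B1] the frieze entries are written as numbers $s(M)$ of submodules, following Caldero and Chapoton [CaCh]. This identification also follows directly from Lemma 1, so the module form of (5) needs no theory of cluster characters.

We recall the module $M_{ij}$ attached in [CCS] to a diagonal $ij\notin T$. Let $t_1,\dots,t_\ell$ be the diagonals of $T$ crossed on the way from $j$ to $i$. The module has a one-dimensional space at each $t_h$ and zero elsewhere. Consecutive diagonals $t_h,t_{h+1}$ share an endpoint and are joined by an arrow acting as the identity.

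The direction of that arrow is given by the sense of rotation about the shared endpoint, so it depends only on the side of $ij$ on which this endpoint lies. Name the two sides $L$ and $R$ so that the arrow is $t_h\to t_{h+1}$ exactly when the shared endpoint is on side $L$.

Submodules of $M_{ij}$ correspond to *closed* subsets of $\{t_1,\dots,t_\ell\}$: those containing the head of each arrow whose tail they contain.

**Proposition 4.** $s(M_{ij})=m(i,j)$.

*Proof.* Write $t_h=L_hR_h$, with $L_h$ on side $L$. We claim that among the closed subsets of the path $t_1,\dots,t_h$, exactly $m(R_h,j)$ contain $t_h$ and exactly $m(L_h,j)$ omit it. For $h=1$ all these numbers are $1$.

Suppose $L_{h+1}=L_h$, so that the arrow is $t_h\to t_{h+1}$. Omitting $t_{h+1}$ forces us to omit $t_h$, which leaves $m(L_h,j)=m(L_{h+1},j)$ subsets. Including $t_{h+1}$ imposes no condition, which gives $m(L_h,j)+m(R_h,j)=m(R_{h+1},j)$ subsets by Lemma 1. The case $R_{h+1}=R_h$ is the same, with $L$ exchanged with $R$ and "omit" exchanged with "include".

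The total for $h=\ell$ is $m(L_\ell,j)+m(R_\ell,j)=m(i,j)$, again by Lemma 1. ∎

Finally we prove the closed formula for $s(M)$. A parallel formula in terms of continued fractions is due to Çanakçı and Schiffler [ÇS]. The proof in [B1] is an induction with several cases. We give a bijection, for which we claim no priority.

Split the path of $M$ into *legs*, the maximal runs of equally directed arrows. Let $k_1,\dots,k_n$ be their numbers of arrows. Call $I\subseteq\{1,\dots,n\}$ *admissible* if its elements, in increasing order, alternate in parity. The empty set is admissible.

**Theorem 5** ([B1, Theorem 4.6]).

$$s(M)=1+\sum_{I\text{ admissible}}\ \prod_{r\in I}k_r .$$

*Proof.* Given a subset of the vertices of the path, call an arrow *cut* if exactly one of its ends is in the subset. The subset is closed exactly when every cut arrow points into it. Along the path we alternately enter and leave the subset, so the cut arrows of a closed subset alternate in direction.

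Conversely, take a set of arrows that alternate in direction. It is the set of cut arrows of exactly two subsets, which are complementary. If the set of arrows is nonempty, exactly one of these subsets is closed. If it is empty, both are. So $s(M)$ is one more than the number of alternating sets of arrows.

Two arrows have opposite directions exactly when the indices of their legs have opposite parity. An alternating set is therefore a choice of an admissible set $I$ and of one arrow from each leg in $I$. ∎

## References

Section and theorem numbers for [B1] refer to the arXiv version of December 2016.

[B1] K. Baur, E. Faber, S. Gratz, K. Serhiyenko, G. Todorov, *Mutation of friezes*, Bull. Sci. Math. 142 (2018), 1–48. arXiv:1612.05374.

[B2] K. Baur, E. Faber, S. Gratz, K. Serhiyenko, G. Todorov, *Conway–Coxeter friezes and mutation: a survey*, in Advances in the Mathematical Sciences, Springer, 2018, 47–68. arXiv:1806.06441.

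[CaCh] P. Caldero, F. Chapoton, *Cluster algebras as Hall algebras of quiver representations*, Comment. Math. Helv. 81 (2006), 595–616.

[CCS] P. Caldero, F. Chapoton, R. Schiffler, *Quivers with relations arising from clusters ($A_n$ case)*, Trans. Amer. Math. Soc. 358 (2006), 1347–1364.

[ÇJ] İ. Çanakçı, P. Jørgensen, *Friezes, weak friezes, and T-paths*, arXiv:2005.06230.

[ÇS] İ. Çanakçı, R. Schiffler, *Cluster algebras and continued fractions*, Compos. Math. 154 (2018), 565–593.

[CC] J. H. Conway, H. S. M. Coxeter, *Triangulated polygons and frieze patterns*, Math. Gaz. 57 (1973), 87–94 and 175–183.

[Co] H. S. M. Coxeter, *Frieze patterns*, Acta Arith. 18 (1971), 297–310.

[GS] A. Garcia Elsener, K. Serhiyenko, *Mutation of type $D$ friezes*, arXiv:1904.12078.

[HJ] T. Holm, P. Jørgensen, *A $p$-angulated generalisation of Conway and Coxeter's theorem on frieze patterns*, arXiv:1709.09861.

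[MG] S. Morier-Genoud, *Coxeter's frieze patterns at the crossroads of algebra, geometry and combinatorics*, Bull. Lond. Math. Soc. 47 (2015), 895–938. arXiv:1503.05049.
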